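\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[defi]{Remark}
\newtheorem{exam}[defi]{Example}

\newcommand{\kks}[1]{g^{(k)}_{#1}}
\newcommand{\kkss}[1]{\widetilde{g}^{(k)}_{#1}}
\newcommand{\wth}{\widetilde{h}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\Pk}{\mathcal{P}_k}
\newcommand{\Wo}{W^\circ}
\newcommand{\Lk}{\Lambda^{(k)}}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}

\title{Short proofs of the Pieri-type and factorization formulas\\
for sums of $K$-$k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

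\maketitle

\begin{abstract}
We give short and elementary proofs of Takigiku's Pieri-type formula and
$k$-rectangle factorization formula for the sums
$\kkss{\la}=\sum_{\mu\le\la}\kks{\mu}$ of $K$-$k$-Schur functions.
In the $0$-Hecke algebra, right multiplication by the sum over a lower Bruhat
interval takes multiplicity-free sums to multiplicity-free sums, and this
accounts for all the cancellation in the Pieri-type formula.
The factorization formula is obtained independently, from the rotational
symmetry of the affine Dynkin diagram.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $k\ge1$, and write $\Pk$ for the set of partitions with no part
larger than $k$. The \textit{$K$-$k$-Schur functions} $\kks{\la}$
($\la\in\Pk$) are a basis of the ring $\Lk=\Z[h_1,\dots,h_k]$ generated by the
first $k$ complete symmetric functions. They are due to Lam, Schilling and
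Shimozono \cite{LSS}, who identified $\Lk$ with the $K$-homology of the affine
Grassmannian of $SL_{k+1}$, and to Morse \cite{Mor}.

The set $\Pk$ inherits the strong (Bruhat) order $\le$ from the affine
symmetric group, and the sums $\sum_{\mu\le\la}\kks{\mu}$ represent the
structure sheaves of Schubert varieties. For these sums Takigiku \cite{Tak}
proved a multiplicity-free Pieri-type formula, and deduced from it an analogue
of the $k$-rectangle factorization of $k$-Schur functions
\cite[Theorem 40]{LM07}. The purpose of this paper is to reprove both results
directly from the definition of $\kks{\la}$. The closest earlier work is the
following.

\begin{itemize}
\item \textit{The Pieri-type formula.}
The proof in \cite{Tak} expresses each coefficient as an alternating sum, and
evaluates it by showing that certain fibers of the Demazure action, and their
intersections with lower Bruhat intervals, are boolean lattices. It rests on a
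study of mixed strong and weak meets, of chain properties, and of the poset of
weak strips. Ikeda, Iwao and Naito \cite[Appendix C]{IIN} recorded the vertical
version of the formula. Recently Brahma \cite{Bra} obtained torus-equivariant
Pieri rules by computing in the affine $K$-nil-Hecke algebra, as well as signed
binomial formulas for the non-equivariant structure constants.

\item \textit{The factorization formula.}
Ikeda, Shimozono and Yamaguchi \cite{ISY} proved an equivariant version for all
reductive groups, in the framework of the extended affine $K$-nil-Hecke algebra
acting on its Peterson subalgebra. Seelinger \cite{See} proved the
factorization of closed $k$-Schur Katalan functions, which is equivalent to
Takigiku's by the main theorem of \cite{IIN}.
\end{itemize}

As in \cite{LSS,IIN}, we let the $0$-Hecke algebra act on $\Lk$. The product in
the Pieri-type formula then comes from a product of two sums in that algebra:
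one over cyclically decreasing elements on the left, and one over a Bruhat
interval on the right. Expanding the left factor leads to the alternating sums
of \cite{Tak}. We keep the left factor whole, and apply the right factor one
simple reflection at a time. At every step the result is a sum with all
coefficients $0$ or $1$, so no alternating sum remains to be evaluated.

\subsection{Main results}

\begin{defi}
Put $\kkss{\la}=\sum_{\mu\le\la}\kks{\mu}$ for $\la\in\Pk$, and
$\wth_r=h_0+h_1+\dots+h_r$, where $h_0=1$.
\end{defi}

The three theorems below are the main theorems of \cite{Tak}. Weak strips and
the elements $d_A$ are recalled in Section \ref{sect:AffSym}.

\begin{theo}\label{theo:Pieri}
For $\la\in\Pk$ and $1\le r\le k$,
\[
  \kkss{\la}\,\wth_r=\sum_\mu\kks{\mu},
\]
where $\mu$ ranges over the elements of $\Pk$ satisfying $\mu\le\kappa$ for at
least one weak strip $\kappa/\la$ of size $r$.
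\end{theo}

\begin{theo}\label{theo:Pieri'}
For $\la\in\Pk$ and $1\le r\le k$, enumerate the weak strips of size $r$ over
$\la$ as $d_{A_1}\la,\dots,d_{A_N}\la$. Then
\[
  \kkss{\la}\,\wth_r=\sum_{m\ge1}(-1)^{m-1}\sum_{a_1<\dots<a_m}
  \kkss{d_{A_{a_1}\cap\dots\cap A_{a_m}}\la}.
\]
Each $d_{A_{a_1}\cap\dots\cap A_{a_m}}\la$ is a weak strip over $\la$, and is
the meet of $d_{A_{a_1}}\la,\dots,d_{A_{a_m}}\la$ in $(\Pk,\le)$.
\end{theo}

Let $R_t=(t^{k+1-t})$, and let $R_t\cup\la$ be the partition whose parts are
those of $R_t$ together with those of $\la$.

\begin{theo}\label{theo:Fact}
The identity $\kkss{R_t\cup\la}=\kkss{R_t}\,\kkss{\la}$ holds for all
$\la\in\Pk$ and $1\le t\le k$.
\end{theo}

Section \ref{sect:Prel} lists the definitions and standard facts that we use;
no result of \cite{Tak} is assumed. Section \ref{sect:Order} proves the lemma
responsible for the cancellation, and Section \ref{sect:WS} proves two
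properties of weak strips. Theorems \ref{theo:Pieri} and \ref{theo:Pieri'}
follow in Section \ref{sect:Pieri}. Theorem \ref{theo:Fact} is proved in
Section \ref{sect:Fact}, which does not depend on Sections \ref{sect:WS} and
\ref{sect:Pieri}.

\section{Preliminaries}\label{sect:Prel}

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system with identity $e$, length function $l$ and
strong order $\le$, and put $[e,w]=\{u\mid u\le w\}$. We write $xy\ge_L y$ when
$l(xy)=l(x)+l(y)$. We need two properties of the strong order
\cite[Section 2.2]{BB}.

\medskip
\noindent\textit{Subword Property.}
Given a reduced word for $w$, the elements of $[e,w]$ are exactly those having
a reduced word which is a subword of it.

\medskip
\noindent\textit{Lifting Property.}
If $s\in S$, $u<us$ and $v<vs$, then $u\le v\iff u\le vs\iff us\le vs$.

\medskip
The \textit{Demazure product} $*$ is the associative product on $W$ with
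$x*s=\max(x,xs)$ and $s*x=\max(x,sx)$ for $s\in S$, and with $x*y=xy$ whenever
$xy\ge_L y$ (see \cite[Section 3]{KM}). Applying the letters of a reduced word
for $x$ to $y$ one by one shows that
\begin{equation}\label{eq:greedy}
  x*y=x'y\ge_L y\quad\text{for some }x'\le x.
\end{equation}
The \textit{$0$-Hecke algebra} $H$ is the ring with $\Z$-basis
$\{T_w\}_{w\in W}$ and multiplication
\[
  T_xT_y=(-1)^{l(x)+l(y)-l(x*y)}\,T_{x*y}.
\]
For a finite set $X\subset W$ and for $w\in W$ we put
\[
  T_X=\sum_{x\in X}T_x,\qquad D_w=T_{[e,w]}.
\]

\subsection{Affine symmetric groups}\label{sect:AffSym}

Put $n=k+1$ and $I=\Z/n\Z$. Except in Section \ref{sect:Order}, from now on $W$
is the \textit{affine symmetric group} \cite[Section 8.3]{BB}. It is the group
of permutations of $\Z$ with Coxeter generators $s_i$ ($i\in I$), where $s_i$
exchanges $j$ and $j+1$ for every $j\equiv i \pmod n$. Each $p\in W$ satisfies
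$p(j+n)=p(j)+n$, and
\begin{equation}\label{eq:ascent}
  ps_j>p\iff p(j)<p(j+1).
\end{equation}
For $t\in\Z$, let $f_t$ be the automorphism $s_i\mapsto s_{i+t}$ of the Coxeter
system. We abbreviate $T_{s_i}$ to $T_i$.

Let $\Wo=\{w\in W\mid ws_i>w\text{ for all }i\ne0\}$, and let $w_0$ be the
longest element of $\langle s_1,\dots,s_k\rangle$. By the parabolic
factorization \cite[Section 2.4]{BB},
\begin{equation}\label{eq:grass}
  w\in\Wo\iff l(ww_0)=l(w)+l(w_0).
\end{equation}
Put $c_q=s_{q-1}\cdots s_1s_0$ for $1\le q\le k$. For
$\la=(\la_1,\dots,\la_m)\in\Pk$, the word
\begin{equation}\label{eq:word}
  w_\la=f_{1-m}(c_{\la_m})\cdots f_{-1}(c_{\la_2})\,c_{\la_1}
\end{equation}
is reduced, and $\la\mapsto w_\la$ is a bijection $\Pk\to\Wo$
\cite[Corollary 48]{LM05}. We identify $\la$ with $w_\la$; this defines the
strong order on $\Pk$.

For $A\subsetneq I$, the \textit{cyclically decreasing element} $d_A$ is the
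product of the $s_i$ with $i\in A$, each taken once, with $s_{i+1}$ to the left
of $s_i$ whenever both occur. It has length $|A|$ and determines $A$, and the
Subword Property gives
\begin{equation}\label{eq:boolean}
  [e,d_A]=\{d_B\mid B\subset A\}.
\end{equation}
For $w\in\Wo$ we put
\[
  Z_w=\{A\subsetneq I\mid d_Aw\in\Wo\text{ and }d_Aw\ge_L w\}.
\]
When $A\in Z_w$, we call $d_Aw/w$ a \textit{weak strip} of size $|A|$, and also
call $d_Aw$ a weak strip over $w$.

\subsection{Symmetric functions}

We use the same definition as \cite{Tak}, namely the Pieri rule of
\cite[Corollary 7.6]{LSS} and \cite[Corollary 50]{Mor}.

\begin{defi}\label{defi:g}
The $K$-$k$-Schur functions $\{\kks{w}\}_{w\in\Wo}$ are the $\Z$-basis of $\Lk$
with $\kks{e}=1$ and
\[
  h_r\,\kks{w}=\sum_{\substack{A\subsetneq I,\ |A|=r\\ d_A*w\in\Wo}}
  (-1)^{r+l(w)-l(d_A*w)}\,\kks{d_A*w}
  \qquad(w\in\Wo,\ 1\le r\le k).
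\]
\end{defi}

The left ideal $J=HT_1+\dots+HT_k$ is the span of the $T_w$ with $w\notin\Wo$.
So $T_w\mapsto\kks{w}$ ($w\in\Wo$) identifies $H/J$ with $\Lk$, and makes $\Lk$
a left $H$-module in which
\begin{equation}\label{eq:module}
  T_X\cdot1=\sum_{u\in X\cap\Wo}\kks{u},
  \qquad\text{in particular}\quad D_w\cdot1=\kkss{w}\quad(w\in\Wo).
\end{equation}
With $\hh_r=\sum_{|A|=r}T_{d_A}$, the rule in Definition \ref{defi:g} reads
\begin{equation}\label{eq:hr}
  h_rF=\hh_r\cdot F\qquad(F\in\Lk,\ 0\le r\le k).
\end{equation}

\section{A property of the strong order on Coxeter groups}\label{sect:Order}

Here $(W,S)$ may be any Coxeter system.

\begin{lemm}\label{lemm:key}
For each $w\in W$ there is a map $\psi\colon W\to W$ with finite fibers such
that
\begin{enumerate}
\item $\psi^{-1}([e,x])=[e,x*w]$ for every $x\in W$;
\item $T_XD_w=T_{\psi^{-1}(X)}$ for every finite set $X\subset W$.
\end{enumerate}
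In particular $D_xD_w=D_{x*w}$.
\end{lemm}

\begin{proof}
For $w=s\in S$, take $\psi_s(u)=\min(u,us)$. The group $W$ is partitioned into
pairs $u<us$. For such a pair, the Lifting Property with $v=\min(x,xs)$ gives
\[
  u\le x\iff u\le x*s\iff us\le x*s,
\]
which is (1). Since $D_s=1+T_s$, we also have
\[
  T_uD_s=T_u+T_{us},\qquad T_{us}D_s=0.
\]
This is (2) for one-element sets, and hence for all finite sets.

In general, choose a reduced word $w=s_1\cdots s_m$ with letters in $S$, and
take $\psi=\psi_{s_1}\circ\dots\circ\psi_{s_m}$. Using the previous case $m$
times, we obtain (1) and $T_XD_{s_1}\cdots D_{s_m}=T_{\psi^{-1}(X)}$. For
$X=\{e\}$ the latter says that $D_{s_1}\cdots D_{s_m}=D_w$, so (2) follows.
\end{proof}

\begin{rema}
The map $\psi$ is the right anti-Demazure action of $w^{-1}$ (cf.\ \cite{He}).
Part (1) appears in \cite[Section 3.3]{Tak}, with a proof by the same induction
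that is credited there to Shimozono. The identities
$D_w=D_{s_1}\cdots D_{s_m}$ and $D_xD_w=D_{x*w}$ are classical; see for example
\cite[Section 2]{ISY}. What matters for us is that (2) applies to sets $X$
which are not intervals.
\end{rema}

\section{Properties of the weak strips}\label{sect:WS}

Fix $w\in\Wo$, and put $z=ww_0$ and $p=z^{-1}$. For $A\subsetneq I$ we have
\[
  l(d_Az)\le l(d_Aw)+l(w_0)\le|A|+l(w)+l(w_0)=|A|+l(z).
\]
By \eqref{eq:grass}, equality holds throughout exactly when $A\in Z_w$. Thus,
as observed in \cite[Section 4]{Tak},
\begin{equation}\label{eq:Z}
  A\in Z_w\iff d_Az\ge_L z.
\end{equation}

Cut $\Z$ between $j$ and $j+1$ whenever the residue of $j$ is not in $A$, and
call the pieces \textit{$A$-blocks}. They are intervals of at most $n$
integers, and there are $n-|A|$ of them up to translation by $n\Z$. Call an
interval $\{a,\dots,b\}$ \textit{good} if $p(a)<p(j)$ for all $a<j\le b$.
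The next criterion goes back to the treatment of weak strips in \cite{LLMS}.

\begin{lemm}\label{lemm:blocks}
A set $A\subsetneq I$ belongs to $Z_w$ if and only if every $A$-block is good.
\end{lemm}

\begin{proof}
By \eqref{eq:Z}, $A\in Z_w$ means that $l(pd_A^{-1})=l(p)+|A|$. The element
$d_A^{-1}$ is a product of commuting factors $s_as_{a+1}\cdots s_{b-1}$, one for
each $A$-block $\{a,\dots,b\}$ up to translation. In the sequence
$(p(j))_{j\in\Z}$, right multiplication by the letters of this factor moves the
entry $p(a)$ successively past $p(a+1),\dots,p(b)$, and affects only this block
and its translates. By \eqref{eq:ascent}, all these steps increase the length
exactly when the block is good.
\end{proof}

\begin{prop}\label{prop:Z}
\leavevmode
\begin{enumerate}
\item If $A,B\in Z_w$, then $A\cap B\in Z_w$.
\item If $A\in Z_w$ and $|A|\le r\le k$, then $A\subset B$ for some $B\in Z_w$
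with $|B|=r$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) An $(A\cap B)$-block is the intersection of an $A$-block and a $B$-block.
It is therefore an initial segment of one of them, and so it is good.

(2) It is enough to add one element to $A$ when $|A|<k$. Since $p(a+n)>p(a)$,
the values of $p$ at the left ends of successive $A$-blocks cannot always
decrease. So there are two adjacent blocks, with left ends $a<a'$, such that
$p(a)<p(a')$. Their union is good. They are not translates of each other,
because $n-|A|\ge2$. Adding the residue of $a'-1$ to $A$ merges these two
blocks, does the same to their translates, and changes no other block. All
blocks of the new set are therefore good.
\end{proof}

\begin{exam}
Take $k=3$ and $\la=(3,2,1)$, an example used in \cite{Tak}. Then
$w=s_2s_0s_3s_2s_1s_0$ and $(p(1),\dots,p(5))=(-7,8,2,7,-3)$. Up to
translation, the good intervals with two to four elements are $\{1,2\}$,
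$\{3,4\}$, $\{1,2,3\}$ and $\{1,2,3,4\}$. Hence $Z_w$ consists of
$\varnothing$, $\{1\}$, $\{3\}$, $\{1,3\}$, $\{1,2\}$ and $\{1,2,3\}$.
\end{exam}

\section{Proof of the Pieri-type formula}\label{sect:Pieri}

Let $w=w_\la$ and $z=ww_0$, and let $\psi$ be the map given by Lemma
\ref{lemm:key} for $w$.

\begin{proof}[Proof of Theorem \ref{theo:Pieri}]
Let $X=\{d_A\mid |A|\le r\}$, which equals $\bigcup_{|A|\le r}[e,d_A]$ by
\eqref{eq:boolean}. By \eqref{eq:module}, \eqref{eq:hr} and Lemma
\ref{lemm:key},
\[
  \wth_r\,\kkss{w}=T_XD_w\cdot1=T_{\psi^{-1}(X)}\cdot1=\sum_{u\in U}\kks{u},
  \qquad\text{where}\quad U=\Wo\cap\bigcup_{|A|\le r}[e,d_A*w].
\]
It remains to check that
\begin{equation}\label{eq:U}
  U=\bigcup_{B\in Z_w,\ |B|=r}\bigl(\Wo\cap[e,d_Bw]\bigr).
\end{equation}
The inclusion $\supset$ holds because $d_Bw=d_B*w$ for $B\in Z_w$.

Conversely, let $u\in\Wo$ satisfy $u\le d_A*w$ with $|A|\le r$. By
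\eqref{eq:greedy}, \eqref{eq:boolean} and \eqref{eq:Z}, we have
$d_A*z=d_{A'}z$ for some $A'\in Z_w$ with $A'\subset A$. By Proposition
\ref{prop:Z}(2), $A'$ is contained in some $B\in Z_w$ of size $r$. Then
\[
  u\le d_A*w\le d_A*w*w_0=d_A*z=d_{A'}z\le d_Bz=(d_Bw)w_0,
\]
the last inequality by the Subword Property. Concatenating reduced words for
$d_Bw$ and $w_0$ gives a reduced word for $d_Bz$, so this word contains a
reduced word for $u$ as a subword. As $u\in\Wo$, the subword is empty or ends
in $s_0$, a letter which does not occur in $w_0$. It therefore lies within the
word for $d_Bw$, and $u\le d_Bw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Pieri'}]
Let $C=A_{a_1}\cap\dots\cap A_{a_m}$. Then $C\in Z_w$ by Proposition
\ref{prop:Z}(1), and $\bigcap_j[e,d_{A_{a_j}}]=[e,d_C]$ by \eqref{eq:boolean}.
Taking inverse images under $\psi$ and using Lemma \ref{lemm:key}(1), we get
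\[
  \bigcap_{j=1}^m\,[e,d_{A_{a_j}}w]=[e,d_Cw].
\]
Hence $d_Cw$ is the meet of the $d_{A_{a_j}}w$, both in $W$ and in $\Wo$.
Inclusion--exclusion applied to the union \eqref{eq:U} now gives the formula.
\end{proof}

\section{Proof of the $k$-rectangle factorization formula}\label{sect:Fact}

Fix $1\le t\le k$ and put $\rho=w_{R_t}$. We first prove two identities in $W$.
The second is obtained in \cite[Section 2.2]{Tak} by means of $k$-codes.

\begin{lemm}\label{lemm:rect}
\leavevmode
\begin{enumerate}
\item $\rho s_i=s_{i+t}\,\rho$ for $i\in I\setminus\{0,t\}$.
\item $w_{R_t\cup\la}=f_t(w_\la)\,\rho=f_t(w_\la)*\rho$ for $\la\in\Pk$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) In the word \eqref{eq:word} for $\rho$, the $j$-th factor from the right is
$s_{t-j}\cdots s_{1-j}$, for $1\le j\le n-t$. On the set $\{t-n+1,\dots,t\}$
this factor sends $1-j$ to $t+1-j$, lowers each of $2-j,\dots,t+1-j$ by one,
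and fixes the rest. Hence
\[
  \rho(i)=i+t\quad(t-n<i\le0),\qquad \rho(i)=i+t-n\quad(0<i\le t).
\]
For $i\not\equiv0,t$ we thus have $\rho(i+1)=\rho(i)+1$ and
$\rho(i)\equiv i+t$, so $\rho s_i\rho^{-1}=s_{i+t}$.

(2) The second equality follows from the first, since $l(w_\mu)=|\mu|$ for all
$\mu\in\Pk$. For the first, we claim that
\begin{equation}\label{eq:row}
  f_{-1}(\rho)\,c_q=f_t(c_q)\,\rho\qquad(t\le q\le k).
\end{equation}
For $q=t$, both sides are the word \eqref{eq:word} for $(t^{n-t+1})$, because
$f_{t-n}=f_t$. For $t\le q<k$, applying $f_{-1}$ to (1) with $i=q+1$ gives
$s_{q+t}f_{-1}(\rho)=f_{-1}(\rho)s_q$. So left multiplication by $s_{q+t}$
turns \eqref{eq:row} for $q$ into \eqref{eq:row} for $q+1$, and the claim
follows.

Now induct on the number of parts of $\la$ that exceed $t$. If there are none,
then $R_t\cup\la$ is $R_t$ followed by $\la$, and the assertion is read off from
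\eqref{eq:word}. Otherwise $\la=(q,\mu)$ with $q>t$, and
\[
  w_{R_t\cup\la}=f_{-1}(w_{R_t\cup\mu})\,c_q
  =f_{t-1}(w_\mu)f_{-1}(\rho)\,c_q
  =f_{t-1}(w_\mu)f_t(c_q)\,\rho
  =f_t(w_\la)\,\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Fact}]
We first show that
\begin{equation}\label{eq:kill}
  T_{i+t}\cdot\kkss{\rho}=0\qquad(1\le i\le k),
\end{equation}
that is, $T_{i+t}D_\rho\in J$. Recall that $D_{s_j}=1+T_j$ and
$D_xD_y=D_{x*y}$. The reduced word \eqref{eq:word} for $\rho$ begins with
$s_{2t}$, so $s_{2t}*\rho=\rho$ and $T_{2t}D_\rho=0$. This settles $i=t$.
For $i\ne t$ we have $s_{i+t}\rho=\rho s_i>\rho$ by Lemma \ref{lemm:rect}(1).
Hence $s_{i+t}*\rho=\rho*s_i$, and $T_{i+t}D_\rho=D_\rho T_i\in J$.

Extend $f_t$ to the ring automorphism $T_x\mapsto T_{f_t(x)}$ of $H$. It sends
$D_x$ to $D_{f_t(x)}$. It also fixes every $\hh_r$, since it permutes the $d_A$
with $|A|=r$. By \eqref{eq:kill}, the map $a\mapsto f_t(a)\cdot\kkss{\rho}$
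vanishes on $J$, so it induces a linear map
\[
  \Theta\colon\Lk\to\Lk,\qquad
  \Theta(a\cdot1)=f_t(a)\cdot\kkss{\rho}\quad(a\in H).
\]
By \eqref{eq:hr} and $f_t(\hh_r)=\hh_r$, the map $\Theta$ commutes with
multiplication by $h_1,\dots,h_k$. Therefore
$\Theta(F)=F\,\Theta(1)=F\,\kkss{\rho}$ for every $F\in\Lk$. Taking
$F=\kkss{\la}=D_{w_\la}\cdot1$ and using Lemma \ref{lemm:rect}(2), we obtain
\[
  \kkss{\la}\,\kkss{R_t}
  =D_{f_t(w_\la)}D_\rho\cdot1
  =D_{w_{R_t\cup\la}}\cdot1
  =\kkss{R_t\cup\la}.\qedhere
\]
\end{proof}

\begin{rema}
Proving a factorization by showing that a linear map commutes with
multiplication is the method of \cite{LM07,Tak}, where the commutation is
checked by comparing weak strips over $\la$ and over $R_t\cup\la$. Here it is
built into the definition of $\Theta$. The connection between $k$-rectangles
and the rotation $f_t$ is known: see \cite{BBTZ} for $k$-Schur functions and
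\cite{ISY} for equivariant $K$-homology. The proof above can be regarded as an
elementary, non-equivariant counterpart of the approach of \cite{ISY}, with the
single identity $f_t(\hh_r)=\hh_r$ in place of the theory of the Peterson
subalgebra.
\end{rema}

\end{document}
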